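\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\nc}{\newcommand}
\nc{\bbN}{\mathbb{N}}\nc{\NN}{\bbN^{\bbN}}
\nc{\Fin}{\operatorname{Fin}}\nc{\FS}{\operatorname{FS}}
\nc{\cB}{\mathcal{B}}\nc{\cF}{\mathcal{F}}\nc{\cG}{\mathcal{G}}
\nc{\cR}{\mathcal{R}}\nc{\cU}{\mathcal{U}}\nc{\cV}{\mathcal{V}}
\nc{\fc}{\mathfrak{c}}\nc{\fd}{\mathfrak{d}}\nc{\fg}{\mathfrak{g}}\nc{\fu}{\mathfrak{u}}
\nc{\ufin}{\mathsf{U}_{\mathrm{fin}}}\nc{\Op}{\mathrm{O}}\nc{\MT}{\mathsf{MT}}
\nc{\sub}{\subseteq}\nc{\sps}{\supseteq}\nc{\sm}{\setminus}\nc{\Un}{\bigcup}
\nc{\seq}[1]{#1_1,\allowbreak #1_2,\allowbreak\dots}
\nc{\set}[2]{\{\,#1:#2\,\}}
\nc{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
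\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Additive Ramsey theory beyond Menger's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban extended the theorems of Hindman and Milliken--Taylor to open covers of Menger spaces,
and asked whether Menger's property is needed when a single cover is given.
We find the exact hypothesis for this theorem, and strengthen its conclusion from colorings of
vertices and edges to Borel colorings of infinite sequences.
For every topological space $X$, the following assertions are equivalent:
\begin{enumerate}
\item From every countable point-infinite open cover of $X$, one can remove infinitely many
members and still have a cover.
\item For every such cover with no finite subcover, and every finite Borel coloring of the
sequences of open sets, there are disjoint finite subfamilies of the cover whose unions
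$V_1,V_2,\dots$ form a point-infinite cover of $X$, such that all sumsequences of
$V_1,V_2,\dots$ have the same color.
\end{enumerate}
Condition (1), a form of Zdomskyy's almost Menger property, is necessary already for
$2$-colorings of vertices. Its critical cardinality is the continuum, whereas that of Menger's
property is the dominating number. The answer to Tsaban's question is negative in ZFC for
hereditarily Lindel\"of $T_1$ spaces, and is independent of ZFC for sets of reals.

The main tool is a partition theorem with no covering hypothesis. It also yields the
infinite-dimensional forms of Tsaban's theorems on descending sequences of covers, and shows
that in an arbitrary space \emph{two} homogeneous sequences suffice to form a cover.
\end{abstract}

\maketitle

\section{Background}

\subsection{Sumsequences and colorings}
Let $\bbN=\{1,2,\dots\}$ and $\bbN_0=\bbN\cup\{0\}$. Intervals are intervals of integers,
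\emph{increasing} functions are strictly increasing, and \emph{almost all} means all but finitely
many. We write $a\sub^* b$ if $a\sm b$ is finite. An \emph{interval partition} is a partition of
$\bbN$ into consecutive finite intervals $\seq{J}$.

For a set $M\sub\bbN$, let $\Fin(M)$ be the semigroup of nonempty finite subsets of $M$, with the
operation $\cup$, and let $\Fin:=\Fin(\bbN)$. We write $F<H$ if $\max F<\min H$.
A \emph{block sequence} is a sequence $F_1<F_2<\cdots$ in $\Fin$.

We follow the terminology of~\cite{Ts}. Let $\seq{a}$ be a sequence in a semigroup $S$.
For $F\in\Fin$, let $a_F$ be the sum of the elements $a_n$, $n\in F$, in increasing order of
indices, and let $\FS(\seq{a}):=\set{a_F}{F\in\Fin}$.
The \emph{sumsequences} of $\seq{a}$ are the sequences $a_{F_1},a_{F_2},\dots$ with
$F_1<F_2<\cdots$. The sequence $\seq{a}$ is \emph{proper} if $a_F\neq a_H$ whenever $F<H$.
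In this case, its \emph{sum graph} consists of the edges $\{a_F,a_H\}$ with $F<H$.
Our semigroups consist of sets, and the operation is union. Thus, $U_F=\Un_{n\in F}U_n$.
We also put $U_\emptyset:=\emptyset$.

\begin{defn}
Give a semigroup $S$ the discrete topology, and $S^\bbN$ the product topology.
A finite coloring of $S^\bbN$ is \emph{Borel} if its color classes are Borel sets.
A sequence in $S$ is \emph{homogeneous} for the coloring if all of its sumsequences have the
same color.
\end{defn}

Finite colorings of $S$ and of the set $[S]^2$ of its two-element subsets induce a Borel coloring
of $S^\bbN$: record the color of $a_1$ and, if $a_1\neq a_2$, that of $\{a_1,a_2\}$.
If a proper sequence is homogeneous for this coloring, then its set of finite sums and its sum
graph are monochromatic. The same applies in every finite dimension.
Thus, Milliken's theorem~\cite{Mi} that every finite Borel coloring of $\Fin^\bbN$ has a
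homogeneous block sequence includes Hindman's Theorem~\cite{Hi} and the
Milliken--Taylor Theorem~\cite{Mi,Tay}.

\subsection{Colorings of covers}
Spaces are nonempty, and no separation axioms are assumed unless stated.
As in~\cite{Ts}, a space $X$ is \emph{Menger} if, for all countable open covers $\seq{\cU}$ of $X$,
there are finite sets $\cF_n\sub\cU_n$ such that $\Un_n\cF_n$ covers $X$.
A cover is \emph{point-infinite} if each point lies in infinitely many of its members.
A \emph{sequence} of sets $\seq{U}$, with repetitions allowed, is point-infinite if the
\emph{trace} $\set{n}{x\in U_n}$ of each point $x\in X$ is infinite.
Let $\Lambda_0(X)$ be the family of countable point-infinite open covers of $X$ with no finite
subcover. Members of $\Lambda_0(X)$ are always enumerated injectively.

\begin{thm}[{Tsaban~\cite[Theorem~4.6]{Ts}}]\label{thm:ts}
Let $(X,\tau)$ be a Menger space, and let $\cU_1\sps\cU_2\sps\cdots$ be members of
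$\Lambda_0(X)$, with $\cU_1=\{\seq{U}\}$. Given finite colorings of $\tau$ and $[\tau]^2$, there is
a block sequence $\seq{F}$ with $\set{U_m}{m\in F_n}\sub\cU_n$ for all $n$, such that the
sequence $U_{F_1},U_{F_2},\dots$ is proper and point-infinite, and its set of finite sums and its
sum graph are monochromatic.
\end{thm}

For descending sequences of covers, Menger's property is necessary even when there is no
coloring. Tsaban asked whether the assertion for a single cover, that is, for
$\cU_1=\cU_2=\cdots$, is still equivalent to Menger's property~\cite[Section~7.3]{Ts}.

Szewczak~\cite{Sz} found a common generalization of Theorem~\ref{thm:ts} and of results of
Scheepers, Deuber--Hindman and Bergelson--Hindman. The partition theorems of both~\cite{Ts}
and~\cite{Sz} are finite-dimensional, and assume that the first player has no winning strategy in
a selection game. Infinite-dimensional theorems for subcovers, where no unions are taken, were
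obtained by Scheepers~\cite{Sch} under a much stronger hypothesis, Rothberger's property in all
finite powers.

Our main result, Theorem~\ref{thm:main}, gives the necessary and sufficient condition for a
single cover, in all dimensions up to the infinite one. Theorem~\ref{thm:menger} is the
infinite-dimensional form of the full Theorem~\ref{thm:ts}, and Theorem~\ref{thm:rich} gives
the exact condition for richer covers. Tsaban's question is answered in Section~\ref{sec:compare}.
The point of the method is that the ultrafilter is chosen independently of the space.
As a result, the coloring is dealt with before any covering property is invoked, and no
game-theoretic characterization of that property is needed.

\subsection{Idempotent ultrafilters}
We use the following standard facts~\cite{HS}. For $A\sub\Fin$ and $F\in\Fin$, let
$A-F:=\set{H\in\Fin}{F\cup H\in A}$. The compact space $\beta\Fin$ of ultrafilters on $\Fin$ is a
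semigroup, where
$$A\in p+q\quad\text{if and only if}\quad\set{F\in\Fin}{A-F\in q}\in p.$$
By the Ellis--Numakura Lemma, every nonempty closed subsemigroup of $\beta\Fin$ contains an
idempotent. Given an idempotent $e$ and a set $A\in e$, let $A^\star:=\set{F\in A}{A-F\in e}$.
Then
\begin{equation}\label{eq:star}
A^\star\in e,\quad\text{and}\quad A^\star-F=(A-F)^\star\in e\ \text{ for all }F\in A^\star.
\end{equation}

\section{Absorbing idempotents and Borel sets}

In this section and the next one, $M_0\sps M_1\sps\cdots$ are infinite subsets of $\bbN$ with
$\min M_k>k$ for all $k$. The case $M_k=(k,\infty)$ suffices for a single cover.

\begin{defn}
A set $A\sub\Fin$ is \emph{absorbing} if there is $k$ such that every finite subset of $M_k$ is
contained in a member of $A$.
\end{defn}

The following lemma is an application of the method of~\cite[Section~2]{Ts}.

\begin{lem}\label{lem:abs}
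There is an idempotent $e\in\beta\Fin$ such that $\Fin(M_k)\in e$ for all $k$, and every member
of $e$ is absorbing.
\end{lem}
\begin{proof}
Let $T$ be the closed set of ultrafilters that contain all sets $\Fin(M_k)$ and the complements
of all nonabsorbing sets. If $T$ is empty, then there are $k$ and nonabsorbing sets
$A_1,\dots,A_n$ with $\Fin(M_k)\sub A_1\cup\dots\cup A_n$. For each $i$, take a finite set
$E_i\sub M_k$ contained in no member of $A_i$. Then the set
$E_1\cup\dots\cup E_n\cup\{\min M_k\}\in\Fin(M_k)$ belongs to no $A_i$; a contradiction.

Let $p,q\in T$. Since $\Fin(M_k)$ is closed under unions, it belongs to $p+q$.
If $A\in p+q$, then $A-F\in q$ for some $F$, so $A-F$ is absorbing. Every member of $A-F$ is
contained in a member of $A$, and hence $A$ is absorbing. Thus, $T$ is a subsemigroup, and it
contains an idempotent.
\end{proof}

Let $e$ be an ultrafilter on $\Fin$. A \emph{rule} is a function $\sigma$ assigning a member of
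$e$ to each finite sequence in $\Fin$, including the empty sequence $\varepsilon$.
For a finite sequence $s$, let $[s,\sigma]$ be the set of sequences $(\seq{H})\in\Fin^\bbN$
that extend $s$ and satisfy $H_{n+1}\in\sigma(H_1,\dots,H_n)$ for all $n\ge|s|$.
The next lemma is a form of a theorem of Louveau~\cite{Lo}; see also~\cite[Chapter~7]{To}.
We include a proof.

\begin{lem}\label{lem:borel}
For each ultrafilter $e$ on $\Fin$ and each finite Borel coloring of $\Fin^\bbN$, there is a rule
$\sigma$ such that the set $[\varepsilon,\sigma]$ is monochromatic.
\end{lem}
\begin{proof}
Say that $s$ \emph{forces} a set $A\sub\Fin^\bbN$ if $[s,\sigma]\sub A$ for some rule $\sigma$.
The sets forced by $s$ form a proper filter. Given a rule $\sigma_t$ for each finite sequence $t$,
define their \emph{fusion} $\sigma$ by letting $\sigma(u)$ be the intersection of the sets
$\sigma_t(u)$ over all initial segments $t$ of $u$, including $u$. (Rules left unspecified are
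chosen arbitrarily.) If $x\in[s,\sigma]$, then $x\in[t,\sigma_t]$ for each initial segment $t$ of
$x$ with $|t|\ge|s|$. We deduce:
\begin{equation}\label{eq:force}
\text{if $B:=\set{F}{s\cat F\text{ forces }A}\in e$, then $s$ forces $A$.}
\end{equation}
Indeed, fuse witnessing rules $\sigma_{s\cat F}$, for $F\in B$, with the constant rule
$\sigma_s\equiv B$.

Call a set \emph{decided} if every finite sequence forces it or its complement.
A set depending only on the first $n$ coordinates is decided: the case $|s|\ge n$ is trivial, and
the others follow from~\eqref{eq:force} by downward induction on $|s|$.
Complements of decided sets are decided.

Let $\seq{A}$ be decided, and suppose that $s$ does not force $A:=\Un_nA_n$.
A sequence $t$ that does not force $A$ forces the complement of each $A_n$.
By~\eqref{eq:force}, we can choose for each such $t$ a rule $\sigma_t$ such that $[t,\sigma_t]$ is
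disjoint from $A_1\cup\dots\cup A_{|t|}$, and no sequence $t\cat F$ with $F\in\sigma_t(t)$ forces
$A$. Let $\sigma$ be the fusion, and $x\in[s,\sigma]$. By induction, no initial segment $t$ of $x$
with $|t|\ge|s|$ forces $A$. As $x\in[t,\sigma_t]$ for all of these $t$, we have $x\notin A$.
Thus, $s$ forces the complement of $A$.

Since $\Fin$ is countable, it follows that all Borel sets are decided.
The empty sequence cannot force the complements of all color classes, so it forces one of the
classes.
\end{proof}

\section{An abstract partition theorem}

The following theorem strengthens Milliken's theorem on Borel colorings.
For $M_k=(k,\infty)$, it provides a homogeneous block sequence whose union contains every
number outside the intervals $(k_n,g(k_n)]$. The coloring determines the function $g$, but the
locations $k_1,k_2,\dots$ of these intervals are ours to choose afterwards.

\begin{thm}\label{thm:abs}
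Let $M_0\sps M_1\sps\cdots$ be infinite subsets of $\bbN$ with $\min M_k>k$ for all $k$.
For each finite Borel coloring of $\Fin^\bbN$, there are a color and an increasing function
$g\colon\bbN_0\to\bbN$ with the following property. For all integers $0=k_0<k_1<k_2<\cdots$,
there is a homogeneous block sequence $\seq{F}$ of that color such that
\begin{equation}\label{eq:sandwich}
M_{g(k_{n-1})}\cap[1,k_n]\ \sub\ F_n\ \sub\ M_{k_{n-1}}\qquad\text{for all }n\in\bbN.
\end{equation}
\end{thm}
\begin{proof}
Take $e$ as in Lemma~\ref{lem:abs}, and a rule $\sigma$ such that $[\varepsilon,\sigma]$ is
monochromatic. For $k\in\bbN_0$, let $D_k$ be the intersection of the following sets, where $t$
ranges over the finite (possibly empty) block sequences of subsets of $[1,k]$:
\begin{enumerate}
\item[(a)] the set $\Fin(M_k)$;
\item[(b)] the sets $\sigma(t)^\star$;
\item[(c)] the sets $\sigma(t)^\star-G$, for $G\in\sigma(t)^\star$ with $G\sub[1,k]$.
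\end{enumerate}
There are finitely many such sets, and thus $D_k\in e$ by~\eqref{eq:star}.
Since $D_k$ is absorbing, there are a number $h(k)$ and sets $F(k,l)\in D_k$, for $l\in\bbN$, with
$$M_{h(k)}\cap[1,l]\sub F(k,l).$$
Define, recursively, an increasing function $r\colon\bbN_0\to\bbN_0$ such that $r(0)=0$ and
$$F(r(i),l)\sub[1,r(l)]\qquad\text{whenever }0\le i<l.$$
Let $g\colon\bbN_0\to\bbN$ be increasing, with $g(k)\ge h(r(k))$ for all $k$.

Given $0=k_0<k_1<\cdots$, put $r_n:=r(k_n)$ and $F_n:=F(r_{n-1},k_n)$. Then
$$F_n\in D_{r_{n-1}}\quad\text{and}\quad F_n\sub(r_{n-1},r_n].$$
In particular, $\seq{F}$ is a block sequence. The first inclusion in~\eqref{eq:sandwich} holds
since $g(k_{n-1})\ge h(r_{n-1})$, and the second since $r_{n-1}\ge k_{n-1}$.

It remains to show that each sumsequence $\seq{H}$ of $\seq{F}$ lies in $[\varepsilon,\sigma]$.
Fix $j$, let $t:=(H_1,\dots,H_{j-1})$, and write $H_j=F_{n_1}\cup\dots\cup F_{n_q}$ with
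$n_1<\dots<n_q$. The terms of $t$ are subsets of $[1,r_{n_1-1}]$, so
$F_{n_1}\in\sigma(t)^\star$ by (b). Let $1<i\le q$, and assume that
$G:=F_{n_1}\cup\dots\cup F_{n_{i-1}}\in\sigma(t)^\star$. The set $G$ and the terms of $t$ are
subsets of $[1,r_{n_i-1}]$, so $G\cup F_{n_i}\in\sigma(t)^\star$ by (c).
By induction, $H_j\in\sigma(t)^\star\sub\sigma(H_1,\dots,H_{j-1})$.
\end{proof}

\begin{cor}\label{cor:two}
For each finite Borel coloring of $\Fin^\bbN$, there are two homogeneous block sequences
$\seq{F}$ and $\seq{F'}$, of the same color, such that $\Un_n(F_n\cup F'_n)$ is cofinite.
\end{cor}
\begin{proof}
Take $g$ as in Theorem~\ref{thm:abs}, for $M_k=(k,\infty)$. Let $l_0:=0$ and $l_{j+1}:=g(l_j)$.
The sequences $0,l_2,l_4,\dots$ and $0,l_1,l_3,\dots$ yield block sequences with
$(l_{2n-1},l_{2n}]\sub F_n$ and $(l_{2n},l_{2n+1}]\sub F'_{n+1}$ for all $n\in\bbN$.
\end{proof}

In particular, every free ultrafilter on $\bbN$ contains the union of a homogeneous block sequence.

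Two sequences cannot be replaced by one. It is remarked in~\cite[Section~4]{Ts} that there are
$2$-colorings of $\Fin$ admitting no monochromatic partition of $\bbN$.
We need the following version of this remark.

\begin{lem}\label{lem:parity}
Color each set $F\in\Fin$ by the parity of the number $\rho(F)$ of its maximal intervals.
If $\seq{F}\in\Fin$ are pairwise disjoint and $\FS(\seq{F})$ is monochromatic, then $\Un_nF_n$
is not cofinite.
\end{lem}
\begin{proof}
For disjoint sets $F,H\in\Fin$, we have $\rho(F\cup H)=\rho(F)+\rho(H)-\nu(F,H)$, where
$\nu(F,H)$ is the number of pairs $\{i,i+1\}$ that meet both $F$ and $H$.
Since $\nu(F_1,F_n)=0$ for large $n$, the common parity is even.

Suppose that $[m,\infty)\sub\Un_nF_n$, where $m\in\bbN$. Let $F$ be the union of the sets $F_n$
that meet $[1,m]$, let $l:=\max F+1$, and let $H$ be the union of the remaining sets $F_n$ that
meet $[1,l]$. Then $m\in F$, $l\in H$, and $[m,l]\sub F\cup H$. As $\min H>m$ and $\max F<l$,
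every pair counted by $\nu(F,H)$ lies in $[m,l]$. Going from $m$ to $l$, we start in $F$ and end
in $H$, so $\nu(F,H)$ is odd. Then $\rho(F\cup H)$ is odd; a contradiction.
\end{proof}

\section{Menger and almost Menger spaces}

\subsection{From blocks to covers}\label{ss:setup}
Let $(X,\tau)$ be a space, $\cU_1\sps\cU_2\sps\cdots$ be members of $\Lambda_0(X)$ with
$\cU_1=\{\seq{U}\}$, and $\chi$ be a finite Borel coloring of $\tau^\bbN$. Define
\begin{align*}
M_k&:=\set{m>k}{U_m\in\cU_{k+1}},\\
\chi'(\seq{F})&:=\bigl(\,\chi(U_{F_1},U_{F_2},\dots),\ |\{U_{F_1},U_{F_2}\}|\,\bigr).
\end{align*}
For each $k$, the sets $U_m$ with $m\in M_k$ form a point-infinite cover of $X$.
The coloring $\chi'$ of $\Fin^\bbN$ is Borel, since the map
$(F_n)_n\mapsto(U_{F_n})_n$ is continuous.

Let $g$ be given by Theorem~\ref{thm:abs} for these data. For integers $0=k_0<k_1<\cdots$, let
$\seq{F}$ be the resulting block sequence, and $V_n:=U_{F_n}$. Then:
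\begin{enumerate}
\item[(i)] The sequence $\seq{V}$ is homogeneous for $\chi$.
\item[(ii)] $\set{U_m}{m\in F_n}\sub\cU_n$ for all $n$, since $F_n\sub M_{n-1}$.
\item[(iii)] If the sets $V_n$ cover $X$, then the sequence $\seq{V}$ is proper.
\end{enumerate}
For (iii), note that the sequence is proper if the second coordinate of the color is $2$, and
constant if it is $1$. A constant sequence cannot cover $X$, since $\cU_1$ has no finite subcover.

Thus, our only task is to choose the numbers $k_n$ so that the sets $V_n$ form a cover of the
desired type. If two sequences are allowed, this is always possible.

\begin{cor}\label{cor:twocovers}
Let $(X,\tau)$ be an arbitrary space, and $\{\seq{U}\}\in\Lambda_0(X)$. For each finite Borel
coloring of $\tau^\bbN$, there are two proper homogeneous sumsequences of $\seq{U}$, of the same
color, whose terms together form a point-infinite cover of $X$.
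\end{cor}
\begin{proof}
Apply Corollary~\ref{cor:two} to $\chi'$. Every point lies in $U_{F_n}\cup U_{F'_n}$ for
infinitely many $n$. The two sumsequences are both proper or both constant, and the latter
would give a finite subcover.
\end{proof}

\subsection{A single cover}

\begin{defn}\label{def:am}
A space is \emph{almost Menger} if every countable point-infinite open cover $\cU$ of this space
has a subcover $\cV$ such that $\cU\sm\cV$ is infinite.
\end{defn}

The name is Zdomskyy's~\cite{Zd}. His definition is different in form; see Remark~\ref{rem:zd}.

\begin{lem}\label{lem:am}
For a space $X$, the following assertions are equivalent:
\begin{enumerate}
\item The space $X$ is almost Menger.
\item For each point-infinite sequence $\seq{U}$ of open sets, there is an infinite set
$b\sub\bbN$ such that every point lies in $U_n$ for infinitely many $n\notin b$.
\item There is no point-infinite open cover $\{\seq{W}\}$ such that the map $F\mapsto W_F$ is
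injective on $\Fin$ and every subcover contains almost all sets $W_n$.
\end{enumerate}
\end{lem}
\begin{proof}
The implications $(2)\Rightarrow(1)\Rightarrow(3)$ are immediate. Assume that (2) fails for
$\seq{U}$, and let $T(x):=\set{n}{x\in U_n}$. Then for each infinite set $b$ there is a point $x$
with $T(x)\sub^* b$.

We claim that there are $k\in\bbN_0$ and an infinite set $c\sub\bbN$ such that, for each infinite
$b\sub c$, there is a point $x$ with $T(x)\sub b\cup[1,k]$. Suppose not. Let $c_0:=\bbN$ and
$k_0:=0$. For $i=1,2,\dots$, choose an infinite set $c_i\sub c_{i-1}$ such that no trace $T(x)$ is
contained in $c_i\cup[1,k_{i-1}]$, and an element $k_i\in c_i$ with $k_i>k_{i-1}$.
Let $b:=\{\seq{k}\}$, and take $x$ with $T(x)\sub^*b$. For large $i$, we have
$T(x)\sub b\cup[1,k_{i-1}]\sub c_i\cup[1,k_{i-1}]$; a contradiction.

Partition $(k,\infty)$ into finite intervals $J_1<J_2<\cdots$, each meeting $c$. Let
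$W_j:=U_{J_j}$ and $T'(x):=\set{j}{x\in W_j}$. The sequence $\seq{W}$ is point-infinite.
Applying the claim to $b=c\cap\Un_{j\in a}J_j$, we obtain:
\begin{equation}\label{eq:dense}
\text{for each infinite $a\sub\bbN$, there is a point $x$ with $T'(x)\sub a$.}
\end{equation}

Call an index $j$ \emph{redundant} if $W_j\sub W_{H_j}$ for some $H_j\in\Fin$ with $j\notin H_j$.
Suppose that there are infinitely many redundant indices. Choose an infinite set $a$ of them such
that $\max H_j<i$ for all $j<i$ in $a$. Take $x$ with $T'(x)\sub a$, and let $j:=\min T'(x)$.
Since $x\in W_j$, there is $i\in H_j\cap T'(x)$. Then $i\in a$ and $i>j$, so $i>\max H_j$;
a contradiction.

Delete a finite initial segment of the sequence $\seq{W}$ that includes all redundant indices,
and renumber. The sequence remains point-infinite, and~\eqref{eq:dense} remains true.
The map $F\mapsto W_F$ is now injective, and by~\eqref{eq:dense} no subcover omits infinitely
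many sets $W_n$. Thus, (3) fails.
\end{proof}

\begin{rem}\label{rem:zd}
The \emph{semifilter} of a point-infinite cover $\{\seq{U}\}$ consists of the subsets of $\bbN$
that almost contain the trace of some point. Zdomskyy calls a space almost Menger if no countable
point-infinite open cover has a comeager semifilter. By Talagrand's theorem
(see~\cite[Theorem~1]{Zd} and the discussion of duality following it), a semifilter is comeager
exactly when it contains all infinite unions of intervals of some interval partition.
Thus, his condition implies Definition~\ref{def:am}, by considering the partition into singletons.
It follows from Lemma~\ref{lem:am}(2), applied to the sequences $U_{J_1},U_{J_2},\dots$ for
interval partitions $\seq{J}$. We will not use this equivalence.
\end{rem}

We can now prove the main theorem. Its third assertion is the single-cover case of
Theorem~\ref{thm:ts}.

\begin{thm}\label{thm:main}
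For a topological space $(X,\tau)$, the following assertions are equivalent:
\begin{enumerate}
\item The space $X$ is almost Menger.
\item For each cover $\{\seq{U}\}\in\Lambda_0(X)$ and each finite Borel coloring of $\tau^\bbN$,
there is a proper homogeneous sumsequence of $\seq{U}$ whose terms form a point-infinite cover
of $X$.
\item For each cover $\{\seq{U}\}\in\Lambda_0(X)$ and all finite colorings of $\tau$ and
$[\tau]^2$, there is a proper sumsequence of $\seq{U}$ whose terms form a point-infinite cover of
$X$, and whose set of finite sums and sum graph are monochromatic.
\item For each cover $\cU\in\Lambda_0(X)$ and each $2$-coloring of $\tau$, there are pairwise
disjoint nonempty finite sets $\seq{\cF}\sub\cU$ such that the sets $V_n:=\Un\cF_n$ cover $X$ and
$\FS(\seq{V})$ is monochromatic.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: Use Section~\ref{ss:setup} with all covers equal, so that $M_k=(k,\infty)$.
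Let $l_0:=0$ and, for $j\in\bbN$, let $l_j:=g(l_{j-1})$ and $J_j:=(l_{j-1},l_j]$.
The sequence $U_{J_1},U_{J_2},\dots$ is point-infinite. By Lemma~\ref{lem:am}, there is a set
$b=\{b_1<b_2<\cdots\}$ such that every point lies in $U_{J_j}$ for infinitely many $j\notin b$.
Adding an element to $b$ if needed, we may assume that $b_1=1$.
Put $k_n:=l_{b_{n+1}-1}$ for $n\in\bbN_0$. Then $k_0=0$ and $g(k_{n-1})=l_{b_n}$.
By~\eqref{eq:sandwich},
$$F_n\sps(l_{b_n},l_{b_{n+1}-1}]=\Un\set{J_j}{b_n<j<b_{n+1}}.$$
Hence, every point lies in $V_n$ for infinitely many $n$. By (i) and (iii), the sequence $\seq{V}$
is homogeneous and proper. In particular, its terms are distinct, and they form a point-infinite
cover.

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.

$(4)\Rightarrow(1)$: Suppose that $X$ is not almost Menger, and let $\{\seq{W}\}$ be a cover of
the kind excluded in Lemma~\ref{lem:am}(3). It belongs to $\Lambda_0(X)$. Color each set $W_F$, for
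$F\in\Fin$, by the parity of $\rho(F)$, and the other open sets arbitrarily. This is well defined
since the map $F\mapsto W_F$ is injective. By (4), there are pairwise disjoint sets
$\seq{F}\in\Fin$ such that $\rho$ has constant parity on $\FS(\seq{F})$ and the sets $W_{F_n}$
cover $X$. Then $\Un_nF_n$ is cofinite, contradicting Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Descending sequences of covers}
The infinite-dimensional conclusion also holds in the full setting of Theorem~\ref{thm:ts}.
The proof uses Menger's property directly, without Hurewicz's theorem on the Menger game.

\begin{thm}\label{thm:menger}
Let $(X,\tau)$ be a Menger space, and let $\cU_1\sps\cU_2\sps\cdots$ be members of
$\Lambda_0(X)$, with $\cU_1=\{\seq{U}\}$. For each finite Borel coloring of $\tau^\bbN$, there is
a block sequence $\seq{F}$ such that:
\begin{enumerate}
\item $\set{U_m}{m\in F_n}\sub\cU_n$ for all $n$.
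\item The sets $V_n:=U_{F_n}$ form a point-infinite cover of $X$.
\item The sequence $\seq{V}$ is proper and homogeneous.
\end{enumerate}
\end{thm}
\begin{proof}
Use the notation of Section~\ref{ss:setup}. For $i,j,l\in\bbN_0$, define the open sets
$$O(i,j):=U_{M_{g(i)}\cap[1,j]},\qquad P(i,l):=\Un_{j}\bigl(O(i,j)\cap O(j,l)\bigr).$$
We have $O(i,j)\sub O(i',j')$ whenever $i'\le i$ and $j\le j'$, and $\Un_jO(i,j)=X$ for all $i$.
Thus, for each $i$, the sets $P(i,0)\sub P(i,1)\sub\cdots$ cover $X$.
Split $\bbN_0$ into infinitely many infinite sets, and apply Menger's property to the covers
indexed by each of them. We obtain a function $h\colon\bbN_0\to\bbN$, which we may enlarge to an
increasing one, such that every point lies in $P(i,h(i))$ for infinitely many $i$.

Let $k_0:=0$ and $k_{n+1}:=h(k_n)$. By~\eqref{eq:sandwich}, $O(k_{n-1},k_n)\sub V_n$ for all $n$.
Suppose that $x\in P(i,h(i))$ and $k_{n-1}\le i<k_n$. Take $j$ with $x\in O(i,j)\cap O(j,h(i))$.
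If $j\le k_n$, then
$$x\in O(i,j)\sub O(k_{n-1},k_n)\sub V_n.$$
If $j>k_n$, then
$$x\in O(j,h(i))\sub O(k_n,k_{n+1})\sub V_{n+1}.$$
Thus, every point lies in $V_n$ for infinitely many $n$. Apply (i)--(iii).
\end{proof}

\section{Richer covers}

A family $\cB$ of open covers of a space $(X,\tau)$ is
\emph{regular}~\cite[Definition~5.2]{Ts} if:
\begin{enumerate}
\item[(R1)] $\cU\cup\cV\in\cB$ implies that $\cU\in\cB$ or $\cV\in\cB$.
\item[(R2)] If $\cU\in\cB$, and $f\colon\cU\to\tau\sm\{X\}$ is finite-to-one and satisfies
$U\sub f(U)$ for all $U\in\cU$, then $f[\cU]\in\cB$.
\end{enumerate}
Two examples are the family $\Omega(X)$ of open covers $\cU$ such that $X\notin\cU$ and each
finite subset of $X$ lies in a member of $\cU$, and the family $\Gamma(X)$ of infinite open covers
in which each point lies in almost all members. The property $\ufin(\Op(X),\cB)$ asserts that, for
all countable open covers $\seq{\cU}$ with no finite subcovers, there are finite sets
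$\cF_n\sub\cU_n$ with $\set{\Un\cF_n}{n\in\bbN}\in\cB$.

Assuming $\ufin(\Op(X),\cB)$, Tsaban proved that the cover in Theorem~\ref{thm:ts} may be found in
$\cB$~\cite[Theorem~5.6]{Ts}. We show that, for each individual sequence of covers, the coloring
poses no obstruction at all. The splitting into even and odd parts below follows an idea from the
proof of~\cite[Theorem~5.5]{Ts}.

\begin{thm}\label{thm:rich}
Let $(X,\tau)$ be a space, $\cB$ be a regular family of open covers of $X$, and
$\cU_1\sps\cU_2\sps\cdots$ be members of $\Lambda_0(X)$, with $\cU_1=\{\seq{U}\}$.
The following assertions are equivalent:
\begin{enumerate}
\item There are finite sets $\cG_n\sub\cU_n$ such that $\set{\Un\cG_n}{n\in\bbN}\in\cB$, and each
set $U_m$ belongs to $\cG_n$ for only finitely many $n$.
\item For each finite Borel coloring of $\tau^\bbN$, there is a block sequence $\seq{F}$ with
$\set{U_m}{m\in F_n}\sub\cU_n$ for all $n$, such that the sequence $U_{F_1},U_{F_2},\dots$ is
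proper and homogeneous, and its terms form a member of $\cB$.
\end{enumerate}
Both assertions hold if $\ufin(\Op(X),\cB)$ does.
\end{thm}
\begin{proof}
Clearly, (2) implies (1). Applying $\ufin(\Op(X),\cB)$ to the covers
$\set{U_m\in\cU_n}{m\ge n}$ also gives (1).

Assume (1), and use the notation of Section~\ref{ss:setup}. Let $G_i:=\set{m}{U_m\in\cG_i}$.
For each $k$, we have $G_i\sub M_k$ for almost all $i$. We can therefore choose
$0=l_0<l_1<\cdots$ such that, for each $n\ge0$, every set $G_i$ that is not contained in
$M_{g(l_n)}$ is contained in $[1,l_{n+1}]$.
If $\emptyset\neq G_i\sub M_{g(0)}$, let $n(i)$ be the largest $n$ with $G_i\sub M_{g(l_n)}$. Then
\begin{equation}\label{eq:G}
G_i\sub M_{g(l_{n(i)})}\cap[1,l_{n(i)+2}].
\end{equation}
The cover $\set{U_{G_i}}{i\in\bbN}$ is the union of a finite family and the families
$$\cV_0:=\set{U_{G_i}}{n(i)\text{ is even}},\qquad\cV_1:=\set{U_{G_i}}{n(i)\text{ is odd}}.$$
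The finite family is not a cover. By (R1), there is $\delta\in\{0,1\}$ with $\cV_\delta\in\cB$.
Let $k_0,k_1,\dots$ be the sequence $0,l_2,l_4,\dots$ if $\delta=0$, and $0,l_1,l_3,\dots$ if
$\delta=1$.

By~\eqref{eq:sandwich} and~\eqref{eq:G}, each set $W\in\cV_\delta$ has the form $U_G$ with
$G\sub F_n$ for some $n$. Choose such an $n$, and put $f(W):=V_n$. Then $W\sub f(W)\neq X$.
In particular, the sets $V_n$ cover $X$, and by (iii) they are distinct. As each $F_n$ has
finitely many subsets, the map $f$ is finite-to-one. By (R2), its image is in $\cB$.
This image is infinite, since $\cU_1$ has no finite subcover. The corresponding subsequence of
$\seq{F}$ is as required: properness and homogeneity pass to subsequences, and so does (ii),
because the covers $\cU_n$ descend.
\end{proof}

\begin{cor}
Let $(X,\tau)$ be an arbitrary space, and $\{\seq{U}\}\in\Omega(X)$ be an injectively enumerated
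cover with no finite subcover. For each finite Borel coloring of $\tau^\bbN$, there is a proper
homogeneous sumsequence of $\seq{U}$ whose terms form a member of $\Omega(X)$.
\end{cor}
\begin{proof}
Members of $\Omega(X)$ are point-infinite. Take $\cG_n:=\{U_n\}$ in Theorem~\ref{thm:rich}.
\end{proof}

Say that $X$ satisfies $\MT(\cB)$ if assertion (2) of Theorem~\ref{thm:main} holds with the
resulting cover in $\cB$. We abbreviate $\MT(\Omega(X))$ and $\MT(\Gamma(X))$ to $\MT(\Omega)$
and $\MT(\Gamma)$. Each of these two properties implies that $X$ is almost Menger.

\begin{cor}\label{cor:glue}
Let $\cB$ be $\Omega(X)$ or $\Gamma(X)$. A space $X$ satisfies $\MT(\cB)$ if and only if every
cover in $\Lambda_0(X)$ has pairwise disjoint finite subfamilies whose unions form a member
of $\cB$.\qed
\end{cor}

\section{Comparison with Menger's property}\label{sec:compare}

By Theorem~\ref{thm:main}, Tsaban's question is whether every almost Menger space is Menger.
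For Lindel\"of spaces, and for separable metrizable ones, the latter question was raised by
Zdomskyy~\cite[Problem~2]{Zd}, in a context unrelated to colorings.

We order $\NN$ coordinatewise. The cardinal $\fd$ is the least size of a \emph{dominating}, that
is, cofinal, subset of $\NN$, and $\fc:=2^{\aleph_0}$. A dominating set is not Menger in any
topology in which the sets $\set{f}{f(n)\le m}$ are open: given numbers $m_n$, it has an element
$f$ with $f(n)>m_n$ for all $n$. With its usual topology, $\NN$ is homeomorphic to the irrationals,
so its subspaces are sets of reals.

\subsection{The critical cardinality}
A discrete space of cardinality $\kappa$ is Menger exactly when $\kappa<\fd$~\cite[Section~6.2]{Ts}.
For a single cover, the optimal range is as follows.

\begin{thm}\label{thm:card}
Every space of cardinality smaller than $\fc$ satisfies the assertions of Theorem~\ref{thm:main}.
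A discrete space of cardinality at least $\fc$ satisfies none of them.
In particular, if $\fd<\fc$, then some non-Menger set of reals satisfies them.
\end{thm}
\begin{proof}
Fix $\fc$ infinite subsets of $\bbN$ with pairwise finite intersections. Given a point-infinite
sequence, the trace of each point is almost contained in at most one of them. If $|X|<\fc$, one of
these sets almost contains no trace, and is as required in Lemma~\ref{lem:am}(2).
This applies, if $\fd<\fc$, to a dominating set of cardinality $\fd$.

If $X$ is discrete and $|X|\ge\fc$, take a map $T$ from $X$ onto the family of infinite subsets
of $\bbN$. The sets $U_n:=\set{x}{n\in T(x)}$ violate Lemma~\ref{lem:am}(2).
\end{proof}

\subsection{A counterexample in ZFC}
The next lemma is a standard boundedness argument for monotone maps on $\NN$.

\begin{lem}\label{lem:mono}
Let $y(f)$, for $f\in\NN$, be infinite subsets of $\bbN$ such that $f\le f'$ implies
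$y(f')\sub y(f)$. Then there are countably many infinite sets such that each set $y(f)$ contains
one of them.
\end{lem}
\begin{proof}
For a finite sequence $s$ of natural numbers, let $Y_s:=\bigcap\set{y(f)}{f\text{ extends }s}$.
It suffices to show that, for each $f$, some set $Y_{f|n}$ is infinite. Suppose that all of these
sets are finite. For $m\in\bbN\sm Y_\varepsilon$, let $n(m)$ be the largest $n\le m$ with
$m\notin Y_{f|n}$, and choose $f_m$ extending $f|n(m)$ with $m\notin y(f_m)$. Then
$n(m)\to\infty$. Thus, for each $i$, we have $f_m(i)=f(i)$ for almost all $m$, and we can define
$f'(i):=\max_mf_m(i)$. Then $y(f')$ is contained in the finite set $Y_\varepsilon$;
a contradiction.
\end{proof}

We combine this lemma with the fact that, for countably many infinite subsets of $\bbN$, there is
an interval partition such that each of the sets meets almost all intervals.

\begin{thm}\label{thm:zfc}
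There is a hereditarily Lindel\"of $T_1$ space that satisfies $\MT(\Gamma)$, and hence all
assertions of Theorem~\ref{thm:main}, and is not Menger.
\end{thm}
\begin{proof}
Let $X:=\NN$. For a finite sequence $s$ of natural numbers, let
$$B(s):=\set{f\in X}{f(i)\le s(i)\text{ for all }i\le|s|}.$$
The sets $B(s)\sm C$, for finite $C\sub X$, form a family closed under finite intersections.
It is a base for a $T_1$ topology. The sets $\set{f}{f(n)\le m}$ are open, so $X$ is not Menger.

Let $U$ be the union of a family of basic sets, and let $\widehat U$ be the union of the sets
$B(s)$ for the sequences $s$ that occur in this family. Choose one member $B(s)\sm C_s$ of the
family for each such $s$. These countably many sets cover all but countably many points of
$\widehat U$. It follows that $X$ is hereditarily Lindel\"of, and that every open set $U$ is
contained in a downward closed set $\widehat U$ with $\widehat U\sm U$ countable.

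Let $\{\seq{U}\}\in\Lambda_0(X)$. Lemma~\ref{lem:mono} applies to the sets
$y(f):=\set{n}{f\in\widehat{U_n}}$, and $y(f)=\set{n}{f\in U_n}$ for all but countably many $f$.
Adding the traces of the exceptional points, we obtain countably many infinite sets such that
the trace of every point contains one of them. Take an interval partition $\seq{J}$ such that each
of these sets meets almost all intervals. Then every point lies in $U_{J_j}$ for almost all $j$.
As there is no finite subcover, the family $\set{U_{J_j}}{j\in\bbN}$ is infinite, and belongs to
$\Gamma(X)$. Apply Corollary~\ref{cor:glue}.
\end{proof}

\subsection{Sets of reals}
The set of reals in Theorem~\ref{thm:card} is almost Menger because of its cardinality.
The following example has cardinality $\fc$, and a stronger partition property.
Its points are chosen in the manner of successive Hechler reals.

\begin{thm}\label{thm:ch}
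Assume the Continuum Hypothesis. Then there is a non-Menger set of reals satisfying
$\MT(\Omega)$.
\end{thm}
\begin{proof}
We work in $\NN$ with its usual topology. A \emph{cone} is a set of the form
$$C(s,f):=\set{x\in\NN}{x\text{ extends }s,\text{ and }x(i)\ge f(i)\text{ for all }i>|s|},$$
where $s$ is a finite sequence and $f\in\NN$. Cones are nonempty and closed, and each nonempty
relatively open subset of a cone contains a cone.

Call a sequence $\seq{U}$ of open sets \emph{admissible} if each cone meets $U_n$ for infinitely
many $n$. In this case, apply Lemma~\ref{lem:mono}, for each $s$, to the sets
$y_s(f):=\set{n}{U_n\cap C(s,f)\neq\emptyset}$. We obtain countably many infinite sets such that
every set $y_s(f)$ contains one of them.

Enumerate the cones as $C_\alpha$, and the admissible sequences as $(U^\alpha_n)_n$, for
$\alpha<\omega_1$. We choose points $x_\alpha\in C_\alpha$ by recursion.
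At step $\alpha$, use the previous paragraph and the countability of $\alpha$ to choose an interval
partition $\seq{J^\alpha}$ such that the sets $W^\alpha_j:=\Un_{n\in J^\alpha_j}U^\alpha_n$ satisfy:
\begin{enumerate}
\item[(a)] Each cone meets $W^\alpha_j$ for almost all $j$.
\item[(b)] If $\beta<\alpha$ and $x_\beta\in U^\alpha_n$ for infinitely many $n$, then
$x_\beta\in W^\alpha_j$ for almost all $j$.
\end{enumerate}
For $\gamma\le\alpha$ and a finite set $K\sub\NN$, let $a(\gamma,K):=\set{j}{K\sub W^\gamma_j}$.
Consider all sets
$$\Un\set{W^\gamma_j}{j\in a(\gamma,K),\ j>l},$$
where $\gamma\le\alpha$, $l\in\bbN$, and $K$ is a finite subset of $\set{x_\beta}{\beta<\alpha}$
with $a(\gamma,K)$ infinite. By (a), each of these countably many open sets meets every cone, and
so has dense intersection with $C_\alpha$. By the Baire Category Theorem, there is a point
$x_\alpha\in C_\alpha$ that lies in all of them. Thus:
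\begin{enumerate}
\item[(c)] If $\gamma\le\alpha$, $K\sub\set{x_\beta}{\beta<\alpha}$ is finite, and $a(\gamma,K)$ is
infinite, then $a(\gamma,K\cup\{x_\alpha\})$ is infinite.
\end{enumerate}

The set $X:=\set{x_\alpha}{\alpha<\omega_1}$ meets every cone. It is therefore dominating, and
not Menger. For the same reason, every cover in $\Lambda_0(X)$ is the restriction to $X$ of an
admissible sequence, say $(U^\gamma_n)_n$. Let $K\sub X$ be finite, and
$K_0:=K\cap\set{x_\beta}{\beta<\gamma}$. By (b), the set $a(\gamma,K_0)$ is cofinite.
Adding the remaining points of $K$ in increasing order of indices, we see by (c) that
$a(\gamma,K)$ is infinite. Since the given cover has no finite subcover,
$\set{W^\gamma_j\cap X}{j\in\bbN}\in\Omega(X)$. Apply Corollary~\ref{cor:glue}.
\end{proof}

In particular, the condition in Corollary~\ref{cor:glue} for $\cB=\Omega(X)$, known as weak
groupability of large covers, does not provably imply $\ufin(\Op(X),\Omega(X))$ for sets of reals.
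Compare the problems in~\cite[Section~10]{Mile}.

In the opposite direction, we use the hypothesis $\fu<\fg$. The cardinal $\fu$ is the least size
of a base for a free ultrafilter on $\bbN$. A family of infinite subsets of $\bbN$ is
\emph{groupwise dense} if it is closed under infinite almost subsets and, for each interval
partition, it contains a union of infinitely many of the intervals. The cardinal $\fg$ is the least
number of groupwise dense families with empty intersection. It is known that
$\fg\le\fd$~\cite{Bl}, and that $\fu<\fg$ is consistent with ZFC~\cite{BL}.

The next proposition rests on the argument of Blass and Laflamme behind the semifilter trichotomy
\cite[Section~9]{Bl}. The use of this trichotomy for covering properties is due to
Zdomskyy~\cite{Zd} and Tsaban--Zdomskyy~\cite{TZ}. We claim no novelty for the proposition,
and give a direct proof in the generality needed here.

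\begin{prop}\label{prp:ug}
Assume that $\fu<\fg$. Every paracompact Hausdorff almost Menger space $X$ satisfies
$\ufin(\Op(X),\Omega(X))$, and is therefore Menger.
\end{prop}
\begin{proof}
Let $\set{U^n_m}{m\in\bbN}$, for $n\in\bbN$, be open covers with no finite subcovers.
For each $n$, take a locally finite partition of unity $(\varphi^n_m)_m$ with $\varphi^n_m$
vanishing outside $U^n_m$. The functions $f_n:=\sum_{i\le n}\sum_m m\varphi^i_m$ are continuous,
$f_{n+1}\ge f_n+1$, and each point $x$ lies in $U^n_m$ for some $m\le f_n(x)$. The open sets
$$W_k:=\set{x\in X}{|f_n(x)-k|<1\text{ for some }n},\qquad k\in\bbN,$$
form a point-infinite sequence. Let $T(x):=\set{k}{x\in W_k}$, and let $t_x(n)$ be the $2n$-th
element of $T(x)$. At most $2(n-1)$ elements of $T(x)$ are $\le f_n(x)-1$.
Hence $f_n(x)<t_x(n)+1$, and
\begin{equation}\label{eq:t}
x\in U^n_1\cup\dots\cup U^n_{t_x(n)}\qquad\text{for all $x$ and $n$.}
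\end{equation}

Let $\cR$ be a base of cardinality $\fu$ for a free ultrafilter $p$ on $\bbN$. For an infinite set
$z=\{z_1<z_2<\cdots\}$, call the sets $[z_i,z_{i+1})$ \emph{$z$-intervals}. For $R\in\cR$, let
$\cG_R$ be the family of infinite sets $z$ such that, for each $x\in X$, infinitely many
$z$-intervals meet both $T(x)$ and $R$. This family is closed under infinite almost subsets.
Given an interval partition, merge intervals to obtain a partition $\seq{J}$ in which each
interval meets $R$. By Lemma~\ref{lem:am}(2), applied to $W_{J_1},W_{J_2},\dots$, there is a union
$z$ of infinitely many intervals $J_j$ such that each $T(x)$ meets infinitely many intervals $J_j$
disjoint from $z$. Almost all of the latter intervals are contained in $z$-intervals, and so
$z\in\cG_R$. Thus, $\cG_R$ is groupwise dense.

Since $\fu<\fg$, there is $z\in\bigcap_{R\in\cR}\cG_R$. For each $x$, the union $T'(x)$ of the
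$z$-intervals that meet $T(x)$ meets every member of $\cR$, and hence belongs to $p$.
For $R\in\cR$, let $h_R(n)$ be the maximum of the $2n$-th $z$-interval that meets $R$.
Since $\fu<\fd$, there is $h\in\NN$ such that $h\not\le h_R$ for all $R\in\cR$.

Let $K\sub X$ be finite. Take $R\in\cR$ with $R\sub T'(x)$ for all $x\in K$, and $n$ with
$h_R(n)<h(n)$. For $x\in K$, each $z$-interval that meets $R$ also meets $T(x)$, so
$t_x(n)\le h_R(n)$. By~\eqref{eq:t}, $K\sub U^n_1\cup\dots\cup U^n_{h(n)}$.
\end{proof}

\begin{cor}\label{cor:ind}
The following statement is independent of ZFC: a set of reals satisfies the single-cover case of
the conclusion of Theorem~\ref{thm:ts} if and only if it is Menger.
The same is true with metrizable spaces, or regular Lindel\"of $T_1$ spaces, in place of sets of
reals.
\end{cor}
\begin{proof}
These spaces are paracompact and Hausdorff. If $\fu<\fg$, the statement holds by
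Theorems~\ref{thm:main} and~\ref{thm:menger} and Proposition~\ref{prp:ug}.
It fails if $\fd<\fc$, by Theorem~\ref{thm:card}, and under the Continuum Hypothesis, by
Theorem~\ref{thm:ch}.
\end{proof}

\subsection{Products with the Cantor space}
A single cover does characterize Menger's property, in ZFC, once a compact factor is added.
We identify the Cantor space with $P(\bbN)$.

\begin{prop}
A space $X$ is Menger if and only if $X\times P(\bbN)$ satisfies the assertions of
Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
The product of a Menger space and a compact space is Menger, and then Theorem~\ref{thm:menger}
applies. Suppose that $X$ is not Menger. Take open covers $\set{U^n_m}{m\in\bbN}$ such that, for
each $f\in\NN$, there is a point $x_f$ outside all sets $U^n_m$ with $m\le f(n)$. The sets
\begin{align*}
O&:=\set{(x,t)}{x\in U^n_m\text{ and }|t\cap[1,m]|<n\text{ for some }n,m},\\
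W_k&:=O\cup\set{(x,t)}{k\in t}
\end{align*}
are open in $X\times P(\bbN)$. If $t$ is finite, then $(x,t)\in O$ for all $x$. Hence, the sequence
$\seq{W}$ is point-infinite. Let $b\sub\bbN$ be infinite, with increasing enumeration $f$.
If $x_f\in U^n_m$, then $m>f(n)$, so $|b\cap[1,m]|\ge n$. Thus $(x_f,b)\notin O$, and the trace of
this point is $b$. This shows that Lemma~\ref{lem:am}(2) fails.
\end{proof}

\section{Comments}

\subsection{Arbitrary colorings}
In infinite dimension, some restriction on the colorings is unavoidable, by the classical
argument of Erd\H{o}s and Rado. Choose a representative from each class of countably infinite
subsets of $\tau$ modulo finite differences. Color an injective sequence by the parity of the size
of the symmetric difference between its range and the representative of that range.
Deleting the first term changes the color, so no proper sequence is homogeneous.

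\subsection{Borel covers}
The proofs of Theorems~\ref{thm:main}, \ref{thm:menger} and~\ref{thm:rich} use only that $\tau$ is
closed under finite intersections and countable unions. These theorems therefore hold for
countable Borel covers, with the corresponding versions of the covering properties.

\subsection{Separation axioms}
The space in Theorem~\ref{thm:zfc} is not Hausdorff. By Proposition~\ref{prp:ug}, ZFC cannot
provide a paracompact Hausdorff, and in particular a regular Lindel\"of $T_1$, example.
We do not know whether it provides a Tychonoff space that is almost Menger and not Menger, where
both properties refer to countable covers.

\begin{thebibliography}{99}

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BL} A. Blass and C. Laflamme, \emph{Consistency results about filters and the number of
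inequivalent growth types}, J. Symbolic Logic \textbf{54} (1989), 50--56.

\bibitem{Hi} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$},
J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification},
second edition, de Gruyter, 2012.

\bibitem{Lo} A. Louveau, \emph{Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de
Ramsey}, Israel J. Math. \textbf{23} (1976), 97--116.

\bibitem{Mi} K. Milliken, \emph{Ramsey's theorem with sums or unions},
J. Combin. Theory Ser. A \textbf{18} (1975), 276--290.

\bibitem{Sch} M. Scheepers, \emph{Ramsey theory and the Borel Conjecture}, arXiv:1912.03796.

\bibitem{Sz} P. Szewczak, \emph{Abstract colorings, games and ultrafilters}, arXiv:2107.02830.

\bibitem{Tay} A. Taylor, \emph{A canonical partition relation for finite subsets of $\omega$},
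J. Combin. Theory Ser. A \textbf{21} (1976), 137--146.

\bibitem{To} S. Todorcevic, \emph{Introduction to Ramsey Spaces},
Annals of Mathematics Studies \textbf{174}, Princeton University Press, 2010.

\bibitem{Mile} B. Tsaban, \emph{Selection principles in mathematics: A milestone of open problems},
Note Mat. \textbf{22} (2003), 179--208.

\bibitem{Ts} B. Tsaban, \emph{Algebra, selections, and additive Ramsey theory},
Fund. Math. \textbf{240} (2018), 81--104; arXiv:1407.7437.

\bibitem{TZ} B. Tsaban and L. Zdomskyy, \emph{Combinatorial images of sets of reals and semifilter
trichotomy}, J. Symbolic Logic \textbf{73} (2008), 1278--1288.

\bibitem{Zd} L. Zdomskyy, \emph{A semifilter approach to selection principles},
Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539; arXiv:math/0412498.

\end{thebibliography}

\end{document}
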